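\documentclass[leqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\def\R{\mathbb R}
\def\Y{\mathbb Y}
\def\T{\mathbb T}
\def\e{\epsilon}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bs{\setminus}
\def\la{\langle}
\def\ra{\rangle}
\numberwithin{equation}{section}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{pro}[equation]{Proposition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{cor}[equation]{Corollary}
\begin{document}

\centerline{\Large\textbf{Minimal sets near a $\T$ set separate: a short proof}}

\vskip 1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\large\textbf{Abstract.}}

\bigskip

We give a short proof of Liang's topological criterion for 2-dimensional Almgren-minimal sets in $\R^3$ that are close to a $\T$ set. We obtain it in a stronger form: such a set separates the four chambers of the cone, and so do its deformations. The only regularity fact needed is the density bound $H^2(E\cap B(x,r))\ge\pi r^2$. A path between two chambers, knotted or not, is turned into a better competitor by an explicit product of quaternions. The Knaster--Kuratowski--Mazurkiewicz lemma and David's description of minimal sets near planes and $\Y$ sets then give the theorem of Caselli and Lihn that the set contains a point of type $\T$.

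\setcounter{section}{-1}
\section{Introduction}

The subject of this note is the topology of a 2-dimensional minimal set in $\R^3$ which is close, at some scale, to the cone over the edges of a regular tetrahedron. This is the hardest case of a question of Bernstein type: must a set that is minimal in the whole space be a cone? We begin with the notion of minimality, which goes back to Almgren \cite{Al}.

\begin{defn}[Deformations]
A deformation in a compact convex set $A\subset\R^3$ is a Lipschitz map $f:\R^3\to\R^3$ with $f(A)\subset A$ and $f(x)=x$ for $x\notin A$.
\end{defn}

\begin{defn}[Minimal sets]
Let $U\subset\R^3$ be open. A relatively closed set $E\subset U$ of locally finite $H^2$ measure is minimal in $U$ when
\be\label{min} H^2(E\cap B)\le H^2(f(E\cap B))\ee
for each closed ball $B\subset U$ and each deformation $f$ in $B$. It is reduced when every ball centered on $E$ meets $E$ in a set of positive measure.
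\end{defn}

Inequality (\ref{min}) is equivalent to $H^2(E\bs f(E))\le H^2(f(E)\bs E)$, the form used in \cite{Li}. All our minimal sets are reduced.

The density ratio $r^{-2}H^2(E\cap B(x,r))$ of a minimal set is nondecreasing in $r$ (\cite{D1}, Proposition 5.16). As $E$ is rectifiable, this ratio tends to $\pi$, when $r\to0$, on a dense subset of $E$. Hence
\be\label{dens} H^2(E\cap B(x,r))\ge\pi r^2\quad\mbox{whenever }x\in E\mbox{ and }B(x,r)\subset U.\ee

The blow-up limits of $E$ at a point are minimal cones. So are its blow-in limits (the limits of $r^{-1}E$ as $r\to\infty$) when $U=\R^3$. In both cases the density of the cone is the limit of the density ratio (\cite{D1}, Proposition 7.31 and the argument around (18.33)). By \cite{Ta} such a cone is a plane, a $\Y$ set (three half planes meeting along a line at $120^\circ$), or a $\T$ set (the tetrahedral cone). The type of a point is the type of its blow-up limits. If $E$ has a point of the same type as a blow-in limit, the density ratio there is constant, and $E$ is a cone (\cite{D1}, Theorem 6.2). So one wants to know whether a minimal set close to a minimal cone contains a point of the same type.

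David \cite{D1} showed that it does for planes and $\Y$ sets, and for $\T$ sets under an extra separation assumption (Propositions 18.1 and 18.29 there). In his Section 19 he describes a set $E_0$ that looks like a $\T$ set at large scales and has no $\T$ point.

Liang then proved the following criterion (\cite{Li}, Proposition 2.10). Let $T$ be the cone over the edges of a regular tetrahedron $C$ inscribed in the unit ball. Let $E$ be minimal in $\R^3$, close enough to $T$ in $B(0,2)$, and without $\T$ points. Call $\Omega_1,\dots,\Omega_4$ the components of $\partial C\bs E$ that contain the centers of the faces of $C$. Then
\be\label{liang}\begin{split}&\mbox{for no deformation }f\mbox{ in }C\mbox{ does }C\bs f(E)\mbox{ contain}\\ &\mbox{a segment joining two different }\Omega_i.\end{split}\ee
She deduced that the two $\Y$ curves of $E$ that cross $C$ are knotted, and that $E_0$ is not minimal (Corollaries 2.14 and 2.15). Recently Caselli and Lihn \cite{CL} showed that knots are no obstacle to her argument, and concluded that a $\T$ point always exists.

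Both proofs first identify $E$, in an annulus, with a $C^1$ image of $T$. This rests on the $C^1$ regularity theorem \cite{Ta,D2}. Both also use David's results on the measure of limits of minimal sets. In \cite{CL} one then follows the $\Y$ curves to find a path between two faces. The exterior of this path is retracted onto an annulus, either by obstruction theory or by correcting a circle-valued linking map on the boundary.

We shall prove (\ref{liang}) for arbitrary paths, and with no assumption on $\T$ points, from (\ref{min}) and (\ref{dens}) alone (Proposition \ref{sep} and Corollary \ref{crit}). Two changes make this possible. First, the retraction of the knot exterior is replaced by a formula, given in Section 1. Second, our competitor in Section 2 is $T$ itself with a small hole. It is joined to $E$ across a thin shell of small measure, so we never need a description of $E$. In Section 3 we find a $\T$ point as a point where four chambers meet. This step uses the local topology of minimal sets near planes and $\Y$ sets, but no $C^1$ regularity.

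The idea of opening a hole along a path in the complement is Liang's. The idea that a circle-valued map deals with knotted paths, and the theorem of Section 3, are due to Caselli and Lihn. That separation forces a $\T$ point is due to David, with a different proof. The product in Section 1 is a form of Maxwell's solid angle function of a curve; see \cite{BA}, and \cite{CI} for its relation with the Hopf fibration. Selecting a thin shell by averaging is a standard device. We do not discuss the other topics of \cite{Li}, namely the problem with prescribed boundary and the examples in $\R^3$ and $\R^4$.

\medskip
\noindent\textbf{Some useful notation}

$B(x,r)$ is an open ball, and $B_r=B(0,r)$.

$d_{x,r}(E,F)$ is $r^{-1}$ times the larger of $\sup_{y\in E\cap B(x,r)}d(y,F)$ and $\sup_{y\in F\cap B(x,r)}d(y,E)$.

$c_1,\dots,c_4$ are unit vectors with $\la c_i,c_j\ra=-\frac13$ for $i\ne j$. They add up to $0$.

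$V_i=\{x:\la x,c_i\ra>\la x,c_j\ra\mbox{ for all }j\ne i\}$ is an open convex cone containing $c_i$. The $V_i$ are the four chambers of the $\T$ set $T=\R^3\bs\bigcup_iV_i$.

$C$ is the tetrahedron with vertices $-c_i$. The centers of its faces are the $c_i/3$.

$L$ is the line through $c_1$ and $c_2$, $e=(c_2-c_1)/|c_2-c_1|$, and $p=\frac12(c_1+c_2)$.

\section{A map that straightens a knotted curve}

In this section we send the complement of a possibly knotted line into the complement of a straight one, without moving the points that are far away.

We regard $\R^3$ as the space of imaginary quaternions. Then $v^2=-1$ for each unit vector $v$, and the quaternions that anticommute with $e$ are exactly the vectors orthogonal to $e$.

\begin{lem}\label{knot}
Let $\gamma\subset B_{5/4}$ be a polygonal path from $c_1$ to $c_2$, and put $\Gamma=\gamma\cup(L\bs[c_1,c_2])$. There is a smooth map $h:\R^3\bs\Gamma\to\R^3\bs L$ such that $h(x)=x$ when $|x|\ge\frac32$.
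\end{lem}

\begin{proof}
Let $z_1=c_1,z_2,\dots,z_n=c_2$ be the vertices of $\gamma$. Take a smooth function $s:\R^3\to[0,1]$, equal to $1$ on $\overline B_{5/4}$ and to $0$ outside $B_{3/2}$. Put
$$z_k(x)=p+s(x)(z_k-p).$$
Consider the polygonal line with vertices $z_k(x)$, completed by the half lines $z_1(x)-\R_+e$ and $z_n(x)+\R_+e$. A point $x\notin\Gamma$ is never on this line. Indeed, if $|x|\le\frac54$ the line is $\Gamma$. If $|x|>\frac54$, the line lies in $B_{5/4}\cup L$ and $x$ does not. So on $\R^3\bs\Gamma$ the unit vectors
$$v_0=e,\qquad v_k=\frac{x-z_k(x)}{|x-z_k(x)|}\quad(1\le k\le n),\qquad v_{n+1}=-e$$
are smooth, and no two consecutive ones are opposite.

The quaternions $q_k=\frac12(1-v_kv_{k+1})$ satisfy
\be v_kq_k=\tfrac12(v_k+v_{k+1})=q_kv_{k+1}.\ee
Hence $Q=q_0q_1\cdots q_n$ is nonzero, and $eQ=v_0Q=Qv_{n+1}=-Qe$. Therefore $eQ$ is a nonzero vector orthogonal to $e$, and
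\be h(x)=p+\la x-p,e\ra e+2\,|x-z_1(x)|\,eQ(x)\ee
is a point of $\R^3\bs L$.

If $|x|\ge\frac32$, then $z_1(x)=p$, and $v_1,\dots,v_n$ all equal $v=(x-p)/|x-p|$. Thus $q_k=1$ for $0<k<n$, and
$$eQ=\tfrac14(e+v)(1+ve)=\tfrac14(v+eve)=\tfrac12(v-\la v,e\ra e).$$
This gives $h(x)=x$.
\end{proof}

\section{A separation property for minimal sets near $T$}

In this section we show that the four chambers of $T$ stay separated when $T$ is replaced by a nearby minimal set. From now on we assume that
\be\label{hyp} E\mbox{ is minimal in an open set containing }B_2,\mbox{ and }d_{0,2}(E,T)<\e.\ee
The words ``$\e$ small'' always mean smaller than an absolute constant. We need a retraction onto $T$ and two bounds for the measure of $E$.

\begin{lem}\label{retr}
There is a Lipschitz retraction $\psi:\R^3\to T$ such that $|\psi(x)|\le|x|$ for all $x$, and $\psi^{-1}(p)\subset L$.
\end{lem}

\begin{proof}
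Put $1'=2$, $2'=1$, $3'=4$, $4'=3$. Move each $x\in V_i$ in the direction $c_{i'}-c_i$ until it reaches $\partial V_i$, and leave $T$ fixed. The travel time is a minimum of three linear functions of $x$ and vanishes on $\partial V_i$, so the resulting map $\psi$ is Lipschitz. The point $x$ moves orthogonally toward the plane $(c_i-c_{i'})^\perp$ and does not cross it, whence $|\psi(x)|\le|x|$. Finally $p\notin\overline V_3\cup\overline V_4$, so only points moving parallel to $L$ can reach $p$.
\end{proof}

\begin{lem}\label{meas}
If $\e$ is small, then for $0<r<2$,
$$H^2(T\cap B_r)-\tfrac16\le H^2(E\cap\overline B_r)\le4\pi r^2.$$
\end{lem}

\begin{proof}
For the upper bound, project $E\cap\overline B_r$ radially onto $\partial B_r$ from a point of $B_r\bs E$. This projection extends to a deformation in $\overline B_r$, and (\ref{min}) applies.

For the lower bound, use Vitali's theorem to cover $T\cap B_2$, up to a set of small measure, by finitely many small disjoint balls $B(x_j,t_j)\subset B_2$, each centered on $T$ and meeting $T$ in a flat disc. We can arrange that, for every $r<2$, the balls contained in $B_r$ satisfy $\sum\pi t_j^2\ge H^2(T\cap B_r)-\frac1{10}$. Each of them contains a ball of radius $t_j-2\e$ centered on $E$. So (\ref{dens}) gives $H^2(E\cap B_r)\ge\sum\pi(t_j-2\e)^2$. The family of balls was fixed independently of $E$ and $r$, and the lemma follows.
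\end{proof}

\begin{pro}\label{sep}
Assume (\ref{hyp}) with $\e$ small, and let $f$ be a deformation in $\overline B_1$. Then every path in $B_{5/4}$ from $c_i$ to $c_j$, $i\ne j$, meets $f(E)$.
\end{pro}

\begin{proof}
Suppose that such a path $\gamma$ misses $f(E)$. We may assume that it goes from $c_1$ to $c_2$ and, since $B_{5/4}\bs f(E)$ is open, that it is polygonal. Take $\Gamma$ and $h$ from Lemma \ref{knot}. The set $L\bs[c_1,c_2]$ is at distance more than $\frac12$ from $T$. It lies outside $\overline B_1$, where $f(E)$ coincides with $E$. Hence $f(E\cap B_2)$ misses $\Gamma$.

We may assume that $1/\e$ is an integer. Cut $\overline B_{7/4}\bs\overline B_{3/2}$ into $1/\e$ concentric shells of width $\e/4$. By Lemma \ref{meas}, $H^2(E\cap\overline B_{7/4})\le40$. So one of the shells, say $S=\overline B_r\bs\overline B_{r-\e/4}$, satisfies
\be\label{shell} H^2(E\cap S)\le40\e.\ee

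The ball $B(p,\frac13)$ lies in $B_1$ and meets $T$ in a flat disc $D$ centered at $p$, of area $\pi/9>\frac13$. Let $\rho$ be the retraction of $\R^3\bs\{p\}$ onto $\overline B_r\bs B(p,\frac13)$ that is radial from $p$ inside $B(p,\frac13)$ and radial from $0$ outside $B_r$. It is locally Lipschitz and maps $T\bs\{p\}$ into $T$. Since $h$ avoids $L$, the map $\psi\circ h$ avoids $p$. Thus
\be\label{G} G=\rho\circ\psi\circ h\circ f:\ E\cap\overline B_r\longrightarrow(T\cap\overline B_r)\bs D\ee
is well defined, and it is Lipschitz by compactness.

Let $K$ be the Lipschitz constant of $\psi-id$. For $x\in E\cap S$ we have $h(f(x))=x$ and $|\psi(x)-x|\le K\,d(x,T)\le2K\e$. In particular $1\le|\psi(x)|\le r$, so $\rho$ fixes $\psi(x)$. That is, $G=\psi$ on $E\cap S$.

Extend $G$ to a Lipschitz map from $\R^3$ to the convex set $\overline B_r$. Let $\chi$ be the continuous function equal to $1$ on $[0,r-\e/4]$, equal to $0$ on $[r,\infty)$, and affine in between. Then
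$$g(x)=x+\chi(|x|)\,(G(x)-x)$$
is a deformation in $\overline B_r$. It agrees with $G$ on $\overline B_{r-\e/4}$. Its restriction to $E\cap S$ has Lipschitz constant at most $1+K+\frac4\e\cdot2K\e=1+9K$, whatever $f$ and $\gamma$ may be. By (\ref{min}), (\ref{shell}) and (\ref{G}),
$$H^2(E\cap\overline B_r)\le H^2(T\cap B_r)-\tfrac13+40(1+9K)^2\e.$$
For $\e$ small this contradicts Lemma \ref{meas}.
\end{proof}

Liang's criterion (\ref{liang}) is a special case.

\begin{cor}\label{crit}
Assume (\ref{hyp}) with $\e$ small, and let $\Omega_i$ be the component of $\partial C\bs E$ that contains $c_i/3$. If $f$ is a deformation in $C$, then no path in $C\bs f(E)$ joins $\Omega_i$ to $\Omega_j$ for $i\ne j$.
\end{cor}

\begin{proof}
Let $x\in\Omega_i\bs f(E)$, and let $\sigma$ be a path in $\Omega_i$ from $x$ to $c_i/3$. For $t>1$ close to $1$, the path $[x,tx]\cup t\sigma\cup[tc_i/3,c_i]$ lies in $B_{5/4}\bs E$. Apart from $x$ it lies outside $C$, so it also misses $f(E)$. A path in $C\bs f(E)$ from $\Omega_i$ to $\Omega_j$ could therefore be prolonged to a path from $c_i$ to $c_j$ in $B_{5/4}\bs f(E)$. Proposition \ref{sep} forbids this.
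\end{proof}

\section{Existence of a point of type $\T$}

In this section we deduce from Proposition \ref{sep} that $E$ has a $\T$ point. We quote two results.

The first is David's regularity theorem near planes and $\Y$ sets (\cite{D1}, Lemmas 16.48 and 16.51), of which we keep only the topological content. There are constants $\e_0,\kappa\in(0,1)$ with the following property. Let $E$ be minimal in an open set containing $B(x,r)$. Let $Z$ be a plane through $x$, or a $\Y$ set whose spine passes through $x$, with $d_{x,r}(E,Z)\le\e_0$. Then there is an open set $O$ with $B(x,\kappa r)\subset O\subset B(x,r)$ such that the pair $(O,E\cap O)$ is homeomorphic to $(\R^3,Z)$. (If $x\notin E$, recenter at a nearest point of $E$; this only changes the constants.) Consequently
\be\label{count}\begin{split}&B(x,\kappa r)\mbox{ meets at most 2 components of }B(x,r)\bs E\mbox{ if }Z\mbox{ is a plane,}\\ &\mbox{and at most 3 if }Z\mbox{ is a }\Y\mbox{ set.}\end{split}\ee

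The second is the lemma of Knaster, Kuratowski and Mazurkiewicz \cite{KKM}. Let $\Delta$ be the tetrahedron with vertices $c_i$, and $\Delta_i$ its face opposite to $c_i$. If four closed sets $A_i$ cover $\Delta$, and $A_i\cap\Delta_i=\emptyset$ for each $i$, then they have a common point in $\Delta$.

\begin{pro}[Caselli--Lihn]\label{point}
Assume (\ref{hyp}) with $\e$ small. Then $E\cap B_1$ contains a point of type $\T$.
\end{pro}

\begin{proof}
By Proposition \ref{sep} with $f=id$, the points $c_i$ lie in four different components of $B_{5/4}\bs E$. For $i\le3$ let $W_i$ be the component of $c_i$, and let $W_4$ be the union of all the remaining components. Since $E$ has empty interior, the closures $\overline W_i$ cover $\Delta$.

We check that $\overline W_i$ misses $\Delta_i$. Fix $x\in\Delta_i$, and let $J$ be the set of indices $j$ with $x\in\overline V_j$. Since $\la x,c_i\ra=-\frac13$ and $\sum_j\la x,c_j\ra=0$, we have $i\notin J$. Choose $r<\frac18$ so small that in $B(x,2r)$ the set $T$ coincides with the empty set, a plane through $x$, or a $\Y$ set with spine through $x$, according as $|J|=1$, $2$ or $3$. For $j\in J$, choose $y_j\in B(x,\kappa r)\cap V_j$. The segment $[y_j,c_j]$ lies in $V_j\cap B_{5/4}$.

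If $\e$ is small enough, depending on these choices, the segments miss $E$. So $B(x,\kappa r)$ meets the $|J|$ components of $B_{5/4}\bs E$ that contain the $c_j$, $j\in J$. It meets no other component: this follows from (\ref{count}) if $|J|\ge2$, and from $E\cap B(x,r)=\emptyset$ if $|J|=1$. Thus $B(x,\kappa r)$ misses $W_i$. These balls do not depend on $E$, and finitely many of them cover $\Delta_i$, so one value of $\e$ suffices.

Hence there is a point $x\in\Delta\cap\bigcap_i\overline W_i$. It lies on no $\Delta_i$, so $|x|<1$. Every ball centered at $x$ meets at least four components of $B_{5/4}\bs E$. So $x\in E$ and, by (\ref{count}), no blow-up limit of $E$ at $x$ is a plane or a $\Y$ set. Thus $x$ is of type $\T$.
\end{proof}

By scaling, $d_{0,r}(E,T)<\e/2$ gives a $\T$ point in $B_{r/4}$ for any set $E$ that is minimal in an open set containing $B_r$. This is Theorem 1.1 of \cite{CL}. It also contains Corollary 2.14 of \cite{Li}: the minimal sets near $T$ without $\T$ points, whose $\Y$ curves are shown there to be knotted, do not exist.

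\begin{cor}
A minimal set in $\R^3$ that has a $\T$ set as a blow-in limit is a $\T$ set. In particular $E_0$ is not minimal.
\end{cor}

\begin{proof}
Proposition \ref{point}, applied at a large scale, gives a $\T$ point $x$. The density ratio at $x$ is monotone and has the same limit at $0$ and at $\infty$, so it is constant. The set is then a cone centered at $x$ (\cite{D1}, Theorem 6.2), and hence a translate of its blow-up limit at $x$.
\end{proof}

\end{document}
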